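\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A Characterisation of Sets of Periods in Hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous self-map $f$ of a compact metric space induces a map $2^f$ on the non-empty closed subsets. We determine all pairs of sets that occur as the periods of $f$ and of $2^f$, and realise each pair by a homeomorphism of the Cantor set. The criterion is a finite arithmetic test for each period. It shows that $\Per(2^f)$ need not be closed under taking divisors, which answers a question of Fern\'andez, Good and Puljiz, and it tells exactly which periods force which. We put the criterion in closed form for periods with at most three prime factors, and show that in general it contains the problem of colouring a graph.
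\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to X$ be a continuous map of a compact metric space. Sending a set to its image defines a continuous map $2^f$ of the hyperspace $2^X$ of non-empty closed subsets of $X$. The comparison of the two systems goes back to Bauer and Sigmund \cite{BS}, and for properties such as transitivity and mixing it is well understood, see Banks \cite{Banks}. Here we compare their sets of periods, $\Per(f)$ and $\Per(2^f)$.

This problem was posed by Fern\'andez, Good and Puljiz \cite{FGP}. They prove that $\Per(2^f)$ contains every prime power dividing one of its elements, and that for interval maps it is $\{1\}$, $\{1,2\}$ or $\N$. With the help of an almost totally minimal Cantor system they construct, for any $p,q\in\N$, a map for which $\Per(2^f)$ consists of the divisors of $p$ and the divisors of $q$ \cite[Theorem 7.4]{FGP}. They conjecture that every finite non-empty set closed under taking divisors occurs, ask whether $\Per(2^f)$ always is closed under taking divisors, and name as their goal a full description of $\Per(2^f)$ in terms of $\Per(f)$.\footnote{Numbers refer to the arXiv version of \cite{FGP}. As we recall it, the journal version also settles the conjecture on finite sets, together with the embedding question for zero-dimensional systems (see Remark \ref{rem:embed}). We have not been able to confirm this, and we claim no novelty for these two special cases.} For periods in the smaller hyperspace of subcontinua of a tree, see Jeli\'c and Oprocha \cite{JO}.

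Our main result, Theorem \ref{tm:main}, gives that description. We introduce finite arithmetic objects called \emph{frames}. Each frame has a \emph{spectrum}, which is an explicitly defined finite set of positive integers. We prove that there is a map with $\Per(f)=Q$ and $\Per(2^f)=S$ if and only if $S$ is a non-empty union of spectra and contains all least common multiples of divisors of elements of $Q$. The sets $Q$ and $S$ may be infinite, and $f$ can always be taken to be a homeomorphism of the Cantor set. For each $n\in S$ only finitely many frames need to be inspected.

In particular every non-empty set closed under taking divisors occurs. However, so does
\[
\{1,2,3,5,6,15,30\},
\]
which omits $10$. Theorem \ref{tm:forcing} shows that period $n$ forces a proper divisor $d>1$ to be a period exactly when $d$ is a prime power or $n$ has at most two prime factors. Theorem \ref{tm:three} removes frames from the criterion when all periods have at most three prime factors. A simple general formula should not be expected. In Theorem \ref{tm:colour} we attach to a graph and a prime $p$ a set which occurs as $\Per(2^f)$ if and only if the graph is $p$-colourable.

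Necessity rests on Birkhoff's description of finite distributive lattices by posets \cite{Birkhoff}. For sufficiency we show that any countable poset with a least element and an automorphism with finite orbits can be built into the periodic closed sets of a system, on top of an arbitrary given homeomorphism (Theorem \ref{tm:real}). The construction descends from the almost minimal systems of Danilenko \cite{Dan} and of \cite[Theorem 6.1]{FGP}. From the latter we take the idea of repeating a block in every residue class. Encoding an order by which patterns may occur inside which is also a known device, used for instance by Salo and T\"orm\"a \cite{ST}.

\medskip

Section \ref{sec:prelim} fixes notation and Section \ref{sec:frames} introduces frames. The main theorem is stated in Section \ref{sec:admis}, where we prove necessity, and its proof is completed in Section \ref{sec:real}. Sections \ref{sec:30} and \ref{sec:colour} contain the applications, and Section \ref{sec:end} says what remains open.

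\section{Preliminaries}\label{sec:prelim}

Phase spaces are non-empty, compact and metric, and \emph{period} means least period. A set $S\subseteq\N=\{1,2,\dots\}$ is \emph{admissible} if $S=\Per(2^f)$ for some continuous map $f$.

We write $a\wedge b$ for the greatest common divisor and $a\vee b$ for the least common multiple. The number of distinct primes dividing $n$ is $\omega(n)$, and $v_p(n)$ is the exponent of $p$ in $n$. Put
\[
\langle a,b\rangle=\{m\in\N : a\mid m \text{ and } m\mid b\},\qquad \D(n)=\langle 1,n\rangle .
\]
For $Q\subseteq\N$, let $[\D(Q)]$ be the smallest set containing $Q$ that is closed under taking divisors and least common multiples. It is empty if $Q$ is. The periods of finite subsets of $X$ are exactly the elements of $[\D(\Per(f))]$ by \cite[Proposition 8.1 and Remark 8.3]{FGP}, and so
\begin{equation}\label{eq:finite}
[\D(\Per(f))]\subseteq\Per(2^f).
\end{equation}

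Let $\hat X$ be the space of full orbits $(x_t)_{t\in\Z}$, where $f(x_t)=x_{t+1}$, and let $\sigma$ be the shift homeomorphism on it. The space $\hat X$ is compact and non-empty.

\begin{lemma}\label{lm:inverse}
$\Per(2^f)=\Per(2^\sigma)$.
\end{lemma}

\begin{proof}
Let $\pi\colon\hat X\to X$ be the projection to coordinate $0$, so that $\pi\sigma=f\pi$. It suffices to show that, for each $N$, the map $E\mapsto\pi(E)$ is a bijection from the closed sets with $\sigma^N(E)=E$ to the closed sets with $f^N(A)=A$. Given such an $A$, put $\hat A=\{(x_t)\in\hat X : x_{kN}\in A\text{ for all }k\in\Z\}$. This set is closed, $\sigma^N(\hat A)=\hat A$, and $\pi(\hat A)=A$ because $f^N$ maps $A$ onto itself.

Suppose that also $\pi(E)=A$ with $\sigma^N(E)=E$. Clearly $E\subseteq\hat A$. If $(x_t)\in\hat A$, then for each $k$ some point of $E$ agrees with it at coordinate $kN$, and hence at all later coordinates. Letting $k\to-\infty$ gives $(x_t)\in E$.
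\end{proof}

A subset of a poset is a \emph{down-set} if it contains everything below each of its elements, and an \emph{antichain} if no two of its elements are comparable. In a finite poset, passing to maximal elements is a bijection from down-sets to antichains, and it commutes with automorphisms. So non-empty down-sets and non-empty antichains have the same periods under an automorphism.

\section{Frames}\label{sec:frames}

A \emph{frame} $F$ of \emph{rank} $r\ge1$ consists of numbers $n_1,\dots,n_r\in\N$ and sets $R_{ij}\subseteq\Z$, for $1\le i<j\le r$, such that
\begin{enumerate}[label=(F\arabic*)]
\item $R_{ij}$ is a possibly empty union of non-zero residue classes modulo $n_i\wedge n_j$;
\item $R_{ij}+R_{jk}\subseteq R_{ik}$ whenever $i<j<k$.
\end{enumerate}
Its \emph{order} is $n_1\vee\dots\vee n_r$. Its \emph{spectrum} $\Sp(F)$ is the set of $m\in\N$ for which there are a non-empty set $I\subseteq\{1,\dots,r\}$ and integers $t_i$, $i\in I$, with
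\begin{equation}\label{eq:sp}
m\mid\lcm\{n_i:i\in I\}\qquad\text{and}\qquad t_j-t_i\notin R_{ij}+m\Z\quad\text{for all } i<j \text{ in } I.
\end{equation}
We then say that $I$ \emph{witnesses} $m$.

The spectrum consists of divisors of the order. A singleton $\{i\}$ witnesses exactly the divisors of $n_i$. A pair $i<j$ witnesses a divisor $m$ of $n_i\vee n_j$ exactly when $R_{ij}+m\Z\ne\Z$. Taking all $t_i=0$ shows that
\begin{equation}\label{eq:zero}
I\text{ witnesses every } m\mid\lcm\{n_i:i\in I\}\text{ that is divisible by all } n_i\wedge n_j,\ i<j\text{ in }I.
\end{equation}
In particular $\Sp(F)$ contains $1$ and the order of $F$.

\begin{example}\label{ex:two}
The frame of rank one and order $n$ has spectrum $\D(n)$. A frame of rank two with $n_1=a$ and $n_2=b$ has a spectrum containing
\[
T(a,b)=\D(a)\cup\D(b)\cup\langle a\wedge b,\,a\vee b\rangle .
\]
Equality holds for $R_{12}=\Z\setminus(a\wedge b)\Z$, because $(\Z\setminus k\Z)+m\Z=\Z$ unless $k\mid m$.
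\end{example}

To a frame $F$ we associate the finite poset
\[
P(F)=\{(i,s):1\le i\le r,\ s\in\Z/n_i\Z\},\qquad (i,s)<(j,t)\iff i<j\text{ and }t-s\in R_{ij}.
\]
The relation is well defined by (F1) and transitive by (F2). The map $\tau(i,s)=(i,s+1)$ is an automorphism.

\begin{lemma}\label{lm:antichain}
$\Sp(F)$ is the set of periods under $\tau$ of the non-empty antichains of $P(F)$.
\end{lemma}

\begin{proof}
If \eqref{eq:sp} holds, then $\{(i,t_i+km):i\in I,\ k\in\Z\}$ is an antichain. Its part in the $i$th orbit has period $m\wedge n_i$. So its period is $\lcm\{m\wedge n_i:i\in I\}=m\wedge\lcm\{n_i:i\in I\}=m$.

Conversely, let $E$ be a non-empty antichain of period $m$. Let $I$ list the orbits that it meets, and choose $(i,t_i)\in E$ for each $i\in I$. Then $m$ divides $\lcm\{n_i:i\in I\}$. All the points $(i,t_i+km)$ lie in $E$ and so no two are comparable, which gives \eqref{eq:sp}.
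\end{proof}

\section{Admissible sets of periods for \texorpdfstring{$2^f$}{2\^{}f}}\label{sec:admis}

\begin{theorem}\label{tm:main}
For any sets $Q,S\subseteq\N$ the following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item Some continuous self-map $f$ of a compact metric space has $\Per(f)=Q$ and $\Per(2^f)=S$.
\item Some homeomorphism $f$ of the Cantor set has $\Per(f)=Q$ and $\Per(2^f)=S$.
\item $[\D(Q)]\subseteq S$, and $S$ is the union of the spectra of a non-empty family of frames.
\item $[\D(Q)]\subseteq S\ne\emptyset$, and each $n\in S$ is the order of a frame of rank at most $\max\{1,\omega(n)\}$ whose spectrum lies in $S$.
\end{enumerate}
\end{theorem}

There are only finitely many frames of a given order and rank, and the $t_i$ in \eqref{eq:sp} matter only modulo the order. So (d) is a finite test for each $n$, and it involves only $S\cap\D(n)$. In particular, admissibility of a finite set is decidable.

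The implications (b)$\Rightarrow$(a) and (d)$\Rightarrow$(c) are immediate. We prove (c)$\Rightarrow$(b) in Section \ref{sec:real}. Since $\hat X$ is a fixed point of $2^\sigma$, we always have $1\in\Per(2^f)$. Hence (a)$\Rightarrow$(d) follows from \eqref{eq:finite} and the next proposition.

\begin{proposition}\label{prop:nec}
Let $n\in\Per(2^f)$. There is a frame $F$ of order $n$ with $\Sp(F)\subseteq\Per(2^f)$ such that either $r=1$, or for each $i$ there is a prime $p_i$ with $v_{p_i}(n_i)>v_{p_i}(n_j)$ for all $j\ne i$. In particular $r\le\max\{1,\omega(n)\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:inverse} we may assume that $f$ is a homeomorphism. Let $A\in2^X$ have period $n$, and for $x\in X$ put
\[
\theta(x)=\{t\in\Z : x\in f^t(A)\}.
\]
This is a union of residue classes modulo $n$, and $\theta(f(x))=\theta(x)+1$. So $P=\{\theta(x):x\in X\}$ is finite. We order it by reverse inclusion, and then $\tau(b)=b+1$ is an automorphism with $\tau^n=\mathrm{id}$.

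For a down-set $D\subseteq P$ the set
\[
\theta^{-1}(D)=\bigcup_{b\in D}\ \bigcap_{t\in b}f^t(A)
\]
is closed, where an empty intersection means $X$. The map $D\mapsto\theta^{-1}(D)$ is injective, and $f(\theta^{-1}(D))=\theta^{-1}(\tau D)$. Thus the period of every non-empty down-set, and hence of every non-empty antichain, belongs to $\Per(2^f)$.

The set $A$ corresponds to the down-set $\{b\in P:0\in b\}$, so $P$ has an antichain of period $n$. The least common multiple of the periods of its elements is then $n$. Choose a minimal non-empty subset $\{b_1,\dots,b_r\}$ of this antichain whose periods $n_1,\dots,n_r$ still have least common multiple $n$. If $r\ge2$, minimality provides the primes $p_i$. They are distinct and divide $n$, and the $b_i$ lie in distinct orbits.

Number the $b_i$ so that the number of classes modulo $n$ contained in $b_i$ does not increase with $i$. Then $\tau^sb_i<\tau^tb_j$ is possible only for $i<j$. For $i<j$ let
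\[
R_{ij}=\{t\in\Z : b_i<\tau^tb_j\}.
\]
This set is invariant under translation by $n_i$ and by $n_j$, and it omits $0$ because $b_i$ and $b_j$ are incomparable. This is (F1), and (F2) is transitivity. The map $(i,s)\mapsto\tau^sb_i$ identifies $P(F)$ with a $\tau$-invariant subposet of $P$. Antichains of the subposet are antichains of $P$, so Lemma \ref{lm:antichain} gives $\Sp(F)\subseteq\Per(2^f)$.
\end{proof}

\begin{corollary}\label{cor:two}
If $n\in\Per(2^f)$ and $\omega(n)\ge2$, then $n/p\in\Per(2^f)$ for at least two primes $p$.
\end{corollary}

\begin{proof}
Take the frame of Proposition \ref{prop:nec}. If $r=1$, its spectrum is $\D(n)$. Otherwise each $n/p_i$ is divisible by all $n_j\wedge n_k$ with $j<k$, and \eqref{eq:zero} applies.
\end{proof}

\section{Systems with prescribed periodic sets}\label{sec:real}

\begin{theorem}\label{tm:real}
Let $g\colon Y\to Y$ be a homeomorphism of a compact metric space. Let $P$ be a countable poset with a least element, and let $\tau$ be an automorphism of $P$ all of whose orbits are finite. Then there are a compact metric space $X\supseteq Y$, a homeomorphism $f$ of $X$ extending $g$, and closed sets $X_D\supsetneq Y$ indexed by the non-empty down-sets $D\subseteq P$, such that
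\begin{enumerate}[label=\upshape(\roman*)]
\item $D\mapsto X_D$ is injective and $f(X_D)=X_{\tau D}$;
\item every periodic point of $2^f$ is either a subset of $Y$ or one of the sets $X_D$;
\item $X$ has no isolated points, and $f$ has no periodic points outside $Y$.
\end{enumerate}
If $Y$ is zero-dimensional then $X$ is a Cantor set. If $Y$ is finite then $(X,f)$ is a subshift on $|Y|+1$ symbols.
\end{theorem}

The points of $X$ will be sequences made of nested blocks, separated by longer and longer pieces of $g$-orbits. Each block has a type in $P$, which depends on where the block stands. A block contains only blocks of lower or equal type, and it contains those in every possible way.

\subsection{Blocks}
List representatives $a_0,a_1,\dots$ of the $\tau$-orbits, finitely or infinitely many, with $a_0$ the least element. Note that $\tau a_0=a_0$. For $k\ge0$ let $J_k$ be the set of indices in this list that are at most $k$. Choose $M_k\in\N$ so that
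\[
k!\mid M_k,\qquad M_k\mid M_{k+1},\qquad \tau^{M_k}a_j=a_j\quad\text{for all }j\in J_k.
\]
Choose a finite set $Y_k\subseteq Y$ which comes within $1/(k+1)$ of each point of $Y$.

Our alphabet is the compact space $K=Y\sqcup\{*\}$, where $*$ is an isolated point. A \emph{segment} is a word of the form $y\,g(y)\cdots g^{l-1}(y)$ with $y\in Y$. As $g$ is invertible, there are segments of any length with a prescribed first letter, and also with a prescribed last letter. Letters of a finite word are numbered from $0$, and the \emph{position} of a subword is that of its first letter.

We define words $B_k^i$, $i\in J_k$, called \emph{$k$-blocks}, each of which begins and ends with $*$. Put $B_0^0=*$. Given the $k$-blocks, choose an integer $\gamma_k$ larger than all their lengths, and larger than $\gamma_{k-1}$ if $k\ge1$. For $i\in J_{k+1}$, let $B_{k+1}^i$ be a concatenation of $k$-blocks, called its \emph{constituents}, in which consecutive constituents are separated by a segment of length at least $\gamma_k$. We require the following.
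\begin{enumerate}[label=(B\arabic*)]
\item If a constituent $B_k^j$ of $B_{k+1}^i$ has position $t$, then $\tau^{-t}a_j\le a_i$.
\item Suppose that $j\in J_k$ and $t\in\Z$ satisfy $\tau^{-t}a_j\le a_i$, and let $y,y'\in Y_k$. Then $B_{k+1}^i$ has at least two constituents $B_k^j$ with position congruent to $t$ modulo $M_k$ that are directly preceded by $y$ and directly followed by $y'$.
\item The $(k+1)$-blocks have distinct lengths.
\end{enumerate}

Such words exist. In (B2) only the class of $t$ modulo $M_k$ matters, so there are finitely many demands. Start with $B_k^0$, and for each demand append twice a word $u\,B_k^j\,u'\,B_k^0$. Here $u$ is a long segment ending in $y$, whose length is chosen to put $B_k^j$ in the right residue class, and $u'$ is a long segment beginning with $y'$. The copies of $B_k^0$ satisfy (B1) wherever they stand. Finally, (B3) is arranged by lengthening the last segment.

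\subsection{The space}
An occurrence of a $k$-block in a sequence $x\in K^\Z$ is a \emph{$k$-block of $x$} if the $\gamma_k$ letters on either side of it all belong to $Y$. Let $X$ be the set of $x\in K^\Z$ such that
\begin{enumerate}[label=(X\arabic*)]
\item $x_{s+1}=g(x_s)$ whenever $x_s,x_{s+1}\in Y$;
\item for every $k$, each $*$ in $x$ lies in a $k$-block of $x$.
\end{enumerate}
Let $f$ be the shift, $f(x)_s=x_{s+1}$. We identify $y\in Y$ with $(g^s(y))_{s\in\Z}$, so that $Y$ is the set of points of $X$ without a $*$, and $f|_Y=g$.

Let $x\in X$. Two $k$-blocks of $x$ that overlap occupy the same interval, since their lengths are less than $\gamma_k$. By (B3) they then have the same upper index. Two stars at distance at most $\gamma_k$ lie in the same $k$-block of $x$. The constituents of a $(k+1)$-block of $x$ are $k$-blocks of $x$, and so by (X2) every $k$-block of $x$ is such a constituent.

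The \emph{type} of a block $B_k^j$ of $x$ at position $t$ is $\tau^{-t}a_j$. By (B1), the type of a block is at least the type of each of its constituents. For a non-empty down-set $D$ put
\[
X_D=\{x\in X:\text{all blocks of $x$ have their type in }D\}.
\]
A sequence lies in $X_D$ if and only if it satisfies (X1) and, for all $k$ and $s$, either $x_s\in Y$ or $s$ lies in a $k$-block of $x$ with type in $D$. For fixed $k$ and $s$ this is a finite union of closed conditions. So each $X_D$, including $X=X_P$, is compact. The shift lowers positions by one and therefore applies $\tau$ to all types. Hence $f(X_D)=X_{\tau D}$.

\begin{lemma}\label{lm:types}
For every $a\in P$ there is a point of $X$ that has a block of type $a$ and all of whose blocks have type at most $a$.
\end{lemma}

\begin{proof}
Write $a=\tau^{-t}a_i$ and place $B_i^i$ at position $t$. By (B2), for each $k\ge i$ the word $B_{k+1}^i$ has a constituent $B_k^i$ which is neither the first nor the last and whose position is divisible by $M_k$. Using these constituents, extend $B_i^i$ successively to $B_{i+1}^i,B_{i+2}^i,\dots$. The union is a two-sided sequence $x$ satisfying (X1). Each of the placed words is a block of $x$ of type $a$, and each $*$ lies in all but finitely many of them. Passing to constituents gives (X2) and the bound on types.
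\end{proof}

\begin{lemma}\label{lm:approx}
Let $x'\in X$, let $W$ be a neighbourhood of $x'$, and let $N\in\N$. There is $b\in P$, equal to $a_0$ or to the type of a block of $x'$, with the following property. If $x\in X$ has a block of type at least $b$, then $f^v(x)\in W$ for at least two $v\in N\Z$.
\end{lemma}

\begin{proof}
We may assume that $W$ consists of the points that are $\varepsilon$-close to $x'$ in each coordinate in $[-L,L]$. Choose $k\ge N$ so large that $\gamma_k>2L$ and that points of $Y$ at distance at most $1/(k+1)$ have $\varepsilon$-close images under $g^s$ for all $|s|\le2L$. Note that $N\mid M_k$.

We claim the following, for any $j\in J_k$, $t\in\Z$ and $y,y'\in Y_k$. If $x$ has a block of type at least $\tau^{-t}a_j$, then for at least two $v\in M_k\Z$ the point $f^v(x)$ has the block $B_k^j$ at position $t$, directly preceded by $y$ and directly followed by $y'$.

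Indeed, passing to a containing block, we find a block $B_l^i$ of $x$ with $l>k$ and type at least $\tau^{-t}a_j$. If its position is $s$, then $\tau^{-(t-s)}a_j\le a_i$. By (B2) it has a constituent $B_{l-1}^j$ whose position in $x$ is congruent to $t$ modulo $M_{l-1}$. This constituent has type $\tau^{-t}a_j$, so the step can be repeated. In the last step, from level $k+1$ to level $k$, we apply (B2) with the letters $y,y'$. This proves the claim.

Suppose that $x'$ has a $*$ in $[-L,L]$. All such stars lie in one block $B_k^j$ of $x'$. Let $[t,t']$ be the interval that it occupies and let $b$ be its type. Apply the claim with $y$ and $y'$ within $1/(k+1)$ of $x'_{t-1}$ and $x'_{t'+1}$ respectively. Then $f^v(x)$ and $x'$ agree on $[t,t']$. On the $\gamma_k$ places to either side both follow $g$-orbits, by (X1), and for $2L$ places these orbits stay $\varepsilon$-close. As $[-L,L]\subseteq[t-2L,t'+2L]$, we get $f^v(x)\in W$.

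Suppose that $x'$ has no $*$ in $[-L,L]$. Put $b=a_0$. Apply the claim with $j=0$, with $t$ such that $B_k^0$ placed at $t$ ends at $-L-1$, and with $y'$ within $1/(k+1)$ of $x'_{-L}$. On $[-L,L]$ the sequences $f^v(x)$ and $x'$ are the segments beginning with $y'$ and $x'_{-L}$, so again $f^v(x)\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:real}]
By Lemma \ref{lm:types}, the types occurring in $X_D$ are exactly the elements of $D$. So $X_D\supsetneq Y$ and (i) holds.

For (ii), let $A\not\subseteq Y$ be closed with $f^N(A)=A$. Let $D$ be the down-set generated by the types of all blocks of points of $A$. It is non-empty, so $a_0\in D$, and $A\subseteq X_D$. Take $x'\in X_D$ and a neighbourhood $W$ of $x'$. The element $b$ given by Lemma \ref{lm:approx} lies in $D$, so some $x\in A$ has a block of type at least $b$. Then $f^v(x)\in A\cap W$ for some $v\in N\Z$. Since $A$ is closed, $A=X_D$.

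A point of $X\setminus Y$ contains a $*$ and also arbitrarily long runs without one, so it is not periodic. By Lemmata \ref{lm:types} and \ref{lm:approx}, every non-empty open set contains two different iterates of such a point. This proves (iii). The last two assertions hold because $X$ is a closed shift-invariant subset of $K^\Z$ without isolated points.
\end{proof}

\begin{remark}\label{rem:embed}
If $P$ is a single point, then (ii) says that every point outside $Y$ has a dense full orbit under every power of $f$. This is the embedding asked for in \cite[Question 9.1]{FGP}, for homeomorphisms of arbitrary compact metric spaces. If $Y$ is a single point as well, we obtain an almost totally minimal system.
\end{remark}

\subsection{Prescribing the periods of \texorpdfstring{$f$}{f}}
It remains to choose the base system.

\begin{lemma}\label{lm:base}
For every $Q\subseteq\N$ there is a homeomorphism $g$ of a zero-dimensional compact metric space $Y$ with $\Per(g)=Q$ and $\Per(2^g)\subseteq\{1\}\cup[\D(Q)]$.
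\end{lemma}

\begin{proof}
Let $h$ be a homeomorphism of a Cantor set $Z$ all of whose positive powers are minimal, for instance a Sturmian subshift. A \emph{$\delta$-cycle of length $q$} is a family $(z_j)_{j\in\Z/q\Z}$ in $Z$ with $d(h(z_j),z_{j+1})<\delta$ for all $j$.

Fix $z\in Z$ and $\delta>0$. The lengths of the $\delta$-cycles with $z_0=z$ form a non-empty additive semigroup. Let $e$ be their greatest common divisor. As $h^e$ is minimal, $d(h^{le+1}(z),z)<\delta$ for some $l\ge0$, which gives a cycle of length $le+1$. So $e=1$, and there are $\delta$-cycles of all large lengths. We can therefore choose for each $q$ a $\delta_q$-cycle $(z_{q,j})$ of length $q$, with $\delta_q\to0$.

Put $y_{q,j}=(z_{q,j},1/(q^2+j))$ for $0\le j<q$, and
\[
Y=(Z\times\{0\})\cup\{y_{q,j}:q\in Q,\ 0\le j<q\}.
\]
This space is compact and zero-dimensional, and the points $y_{q,j}$ are distinct and isolated. Let $g$ act as $h$ on $Z\times\{0\}$ and send $y_{q,j}$ to $y_{q,\,j+1\bmod q}$. This bijection is continuous because $\delta_q\to0$, and $\Per(g)=Q$.

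A periodic closed set either contains $Z\times\{0\}$ or misses it. Its period is therefore $1$ or the least common multiple of the periods of its intersections with the cycles. Each of the latter periods divides an element of $Q$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(b)} in Theorem \ref{tm:main}]
There are only countably many frames, so $S=\bigcup_\nu\Sp(F_\nu)$ for a finite or infinite list $F_1,F_2,\dots$. Let $P$ consist of a least element $a_0$ and disjoint copies of the posets $P(F_\nu)$, with every element of $P(F_\nu)$ below every element of $P(F_{\nu+1})$. Let $\tau$ act on each copy as in Section \ref{sec:frames}.

A non-empty down-set of $P$ is $\{a_0\}$, or $P$, or the union of a non-empty down-set of some $P(F_\nu)$ with all the earlier pieces. By Lemma \ref{lm:antichain} the periods of these sets make up exactly $S$.

Apply Theorem \ref{tm:real} to $P$ and the system of Lemma \ref{lm:base}. We obtain a homeomorphism $f$ of the Cantor set with $\Per(f)=Q$ and $\Per(2^f)=\Per(2^g)\cup S=S$.
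\end{proof}

Taking for $Y$ a single point instead shows that every admissible set is realised by a subshift on two symbols. Taking $Q=\emptyset$ shows that it is also realised by a Cantor homeomorphism without periodic points.

\section{\texorpdfstring{$30\in\Per(2^f)\nRightarrow10\in\Per(2^f)$}{Period 30 does not imply period 10}}\label{sec:30}

By Theorem \ref{tm:main} and Example \ref{ex:two}, every non-empty union of sets $\D(n)$ and $T(a,b)$ is admissible. This covers all non-empty sets closed under taking divisors, finite or not. It also covers
\[
T(6,15)=\{1,2,3,5,6,15,30\}.
\]
The reason why $10$ is missing can be seen in the poset. It has a lower orbit $\Z/6\Z$ and an upper orbit $\Z/15\Z$, and $s$ lies below $t$ unless $s\equiv t\pmod 3$. The two zeros form an antichain of period $30$. A $\tau^{10}$-invariant down-set that meets the upper orbit meets it in all three classes modulo $3$. It then contains the whole lower orbit, and its period divides $5$. A down-set that misses the upper orbit has period dividing $6$.

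Say that $n$ \emph{forces} $d$ if every admissible set containing $n$ contains $d$. The next result shows that the theorem on prime power divisors \cite[Theorem 5.1]{FGP} can be extended in just one case. It also shows that $30$ is the least period that fails to force one of its divisors.

\begin{theorem}\label{tm:forcing}
The number $n$ forces $d$ if and only if $d\mid n$ and at least one of the following holds: $d=n$, $\omega(d)\le1$, or $\omega(n)\le2$.
\end{theorem}

\begin{proof}
Let $S\ni n$ be admissible, take a frame as in Theorem \ref{tm:main}(d), and let $d\mid n$. If $\omega(d)\le1$, then $d$ divides some $n_i$ and so $d\in S$. If $\omega(n)\le2$, the rank is at most two, so $S\supseteq T(a,b)$ for some $a,b$ with $a\vee b=n$. If $d$ divides neither $a$ nor $b$, there are primes with $v_p(d)>v_p(a)$ and $v_q(d)>v_q(b)$. They are distinct since $d\mid a\vee b$, so they are all the primes of $n$. Hence $a\wedge b\mid d$, and $d\in T(a,b)$ in every case.

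Conversely, $\D(n)$ is admissible, so $n$ forces only its divisors. Let $d$ be a proper divisor with $\omega(d)\ge2$ and $\omega(n)\ge3$. There are distinct primes $p,q,s$ with $pq\mid d$ and $v_s(d)<v_s(n)$. Indeed, if $\omega(d)=2$ we let $s$ be a prime of $n$ not dividing $d$, and otherwise we choose $s$ first. Put $a=n/p^{v_p(n)}$ and $b=n/q^{v_q(n)}$. Then $d\nmid a$, $d\nmid b$ and $a\wedge b\nmid d$. So the admissible set $T(a,b)$ contains $n$ but not $d$.
\end{proof}

\subsection{Three primes}
For $a,b,c\in\N$ write $w=a\wedge b\wedge c$ and
\begin{align*}
T(a,b,c)={}&\D(a)\cup\D(b)\cup\D(c)\cup\langle w,a\vee b\rangle\cup\langle w,b\vee c\rangle\\
&\cup\langle a\wedge c,\,a\vee c\rangle\cup\langle (a\wedge b)\vee(a\wedge c),\,a\vee b\vee c\rangle .
\end{align*}

\begin{theorem}\label{tm:three}
Let $S\ne\emptyset$ and suppose that $\omega(n)\le3$ for all $n\in S$. Then $S$ is admissible if and only if, for each $n\in S$, it contains one of the following sets, with $a\vee b=n$ in \textup{(1)} and $a\vee b\vee c=n$ in \textup{(2)--(4)}:
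\begin{enumerate}[label=\upshape(\arabic*)]
\item $T(a,b)$;
\item $T(a,b,c)$, with $w$ odd;
\item $T(a,b,c)\cup\langle w/2,\,b\vee c\rangle$, with $w$ even;
\item $T(a,b,c)\cup\langle (a\wedge b)/2,\,a\vee b\rangle$, with $w$ even.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.} Take a frame of order $n$ and rank at most three with spectrum in $S$. Ranks one and two give (1), so let $(n_1,n_2,n_3)=(a,b,c)$. If $R_{12}$ is empty, the spectrum contains $T(a\vee b,c)$, as one sees by taking all $t_i=0$. If $R_{23}$ is empty, it contains $T(a,b\vee c)$.

Otherwise put $U=R_{12}+w\Z$ and $V=-R_{23}+w\Z$. The set $R_{12}+R_{23}$ is invariant under translation by $w$ and omits $0$. So $U$ and $V$ are disjoint, and both are non-empty. Reversing the order of the indices gives a frame with the same spectrum, in which $(U,V)$ is replaced by $(-V,-U)$. We may thus assume that $0\notin V$.

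Since $U\ne\Z$ and $V\ne\Z$, the pairs $\{1,2\}$ and $\{2,3\}$ witness $\langle w,a\vee b\rangle$ and $\langle w,b\vee c\rangle$. The pair $\{1,3\}$ witnesses $\langle a\wedge c,a\vee c\rangle$. If $m\mid n$ is divisible by $a\wedge b$ and $a\wedge c$, then $w\mid m$, and $\{1,2,3\}$ witnesses $m$ with all $t_i=0$ because $0\notin V$. So $S\supseteq T(a,b,c)$, which settles the case of odd $w$.

Let $w$ be even. If $w/2\notin V$, then $R_{23}$ misses $(w/2)\Z$ and we get (3). Suppose that $w/2\in V$, and put $k=(a\wedge b)/2$. If $w\mid k$, the set in (4) equals $T(a,b,c)$. If not, then $k\equiv w/2\pmod w$, so $k\notin U$. Then $R_{12}$ misses $k\Z$, and again we get (4).

\emph{Sufficiency.} For (1) see Example \ref{ex:two}. Put $e=\lfloor w/2\rfloor$ in cases (2) and (4), and $e=w/2-1$ in case (3). Let $V=\{1,\dots,e\}+w\Z$, and define
\[
R_{12}=\Z\setminus\bigl(V\cup(a\wedge b)\Z\bigr),\qquad R_{23}=-V,\qquad R_{13}=\Z\setminus(a\wedge c)\Z .
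\]
As $R_{12}+R_{23}$ misses $w\Z$, this is a frame on $(a,b,c)$. We check that every $m$ with a witness $I$ lies in the corresponding set. This is clear for $|I|=1$. Write $d=m\wedge w$.

If $I=\{1,3\}$, then $a\wedge c\mid m$. If $I=\{2,3\}$, then $V+m\Z\ne\Z$, so $d>e$. Hence $w\mid m$ in cases (2) and (4), and $w/2\mid m$ in case (3).

Let $I=\{1,2\}$. If $w\mid m$ we are done, so assume that $d\le\lfloor w/2\rfloor$. Since $R_{12}$ contains $\{e+1,\dots,w-1\}+w\Z$ and $R_{12}+m\Z\ne\Z$, we have $d>w-1-e$. This is possible only in case (4) with $d=w/2$. Then $m\equiv w/2\pmod w$, and a coset of $m\Z$ that misses $R_{12}$ lies in $(w/2)\Z$. It thus contains two multiples $u$ and $u+2m$ of $w$. These are in neither $V$ nor $R_{12}$, so both are divisible by $a\wedge b$. Hence $(a\wedge b)/2\mid m$.

Let $I=\{1,2,3\}$. The condition on the pair $\{1,3\}$ says that $a\wedge c$ divides both $m$ and $t_3-t_1$. The condition on $\{2,3\}$ then shows that $t_2-t_1+m\Z$ misses $V$. This coset also misses $R_{12}$, so it lies in $(a\wedge b)\Z$. Hence $a\wedge b\mid m$.

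So each $n\in S$ is the order of a frame with spectrum in $S$, and Theorem \ref{tm:main} applies.
\end{proof}

\section{Periods and graph colourings}\label{sec:colour}

Let $\Gamma$ be a finite simple graph whose vertices are distinct primes, and let $p$ be a further prime. Let $n$ be the product of $p$ and all the vertices. A set of vertices is \emph{independent} if it spans no edge. Put
\[
S(\Gamma,p)=\langle p,n\rangle\cup\{m\in\D(n/p):\text{the primes dividing $m$ form an independent set}\}.
\]

\begin{theorem}\label{tm:colour}
$S(\Gamma,p)$ is admissible if and only if $\Gamma$ has a proper colouring with $p$ colours.
\end{theorem}

\begin{proof}
Take a proper colouring with colours $1,\dots,p$. Let $n_i$ be $p$ times the product of the vertices of colour $i$, and let $R_{ij}=(j-i)+p\Z$. This is a frame $F$ of order $n$, and $\langle p,n\rangle\subseteq\Sp(F)$ by \eqref{eq:zero}. If $p\nmid m$ then $R_{ij}+m\Z=\Z$, so only singletons can witness $m$. Hence $S(\Gamma,p)$ is the union of $\Sp(F)$ and of the sets $\D(m)$, where $m$ runs over the products of independent sets. So it is admissible.

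Conversely, let $F$ be a frame of order $n$ with spectrum in $S(\Gamma,p)$. Let $V_i$ be the set of vertices dividing $n_i$. These sets cover the vertices, and each is independent because $\D(n_i)\subseteq\Sp(F)$. Draw an arrow $i\to j$ when $i<j$ and $V_i\cup V_j$ is not independent.

Given such an arrow, let $m$ be the product of the vertices in $V_i\cup V_j$. As $m\notin S(\Gamma,p)$, we have $R_{ij}+m\Z=\Z$, so $R_{ij}$ contains a multiple $\rho$ of $m$. Choose $\rho_{ij}$ congruent to $\rho$ modulo $p$ and divisible by $n/p$. Then $\rho_{ij}\equiv\rho\pmod{pm}$, and $n_i\wedge n_j$ divides $pm$. Hence $\rho_{ij}\in R_{ij}$.

Suppose that there is a path $i_0\to i_1\to\dots\to i_p$. Two of the $p+1$ partial sums of the numbers $\rho_{i_0i_1},\dots,\rho_{i_{p-1}i_p}$, the empty sum included, agree modulo $p$. So the sum along some subpath from $i_k$ to $i_l$, with $k<l$, is divisible by $p$ and hence by $n$. By (F2) this sum lies in $R_{i_ki_l}$, contrary to (F1).

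We finish as in the classical proof of the Gallai--Roy theorem. Colour each index $i$ by the number of arrows in a longest path ending at $i$. This uses at most $p$ colours, and the two ends of an arrow get different colours. Give each vertex the colour of some $i$ such that $V_i$ contains it. Adjacent vertices then get different colours.
\end{proof}

\begin{example}
Let $\Gamma$ be a triangle. The set $\{1,2,5,7\}\cup\langle3,210\rangle$ is admissible, whereas $\{1,3,5,7\}\cup\langle2,210\rangle$ is not. The two sets differ only by exchanging the primes $2$ and $3$. So admissibility depends on the sizes of the primes involved, and not just on the pattern of divisibility.
\end{example}

Since $3$-colourability is NP-complete \cite{GJS}, so is the problem of deciding from the graph $\Gamma$ whether $S(\Gamma,3)$ is admissible.

\section{Concluding remarks}\label{sec:end}

Theorem \ref{tm:main} shows that $\Per(f)$ constrains $\Per(2^f)$ only through the inclusion \eqref{eq:finite}, and that all other constraints are the combinatorial ones recorded by frames. Beyond three primes we have left the criterion as a finite search. By Theorem \ref{tm:colour}, any formula replacing it would have to decide graph colouring.

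The examples realising our sets are zero-dimensional. On the interval only three admissible sets survive \cite[Theorem 3.2]{FGP}, and we do not know what happens in higher dimensions.

\begin{question}
Which admissible sets are equal to $\Per(2^f)$ for a homeomorphism $f$ of a closed connected manifold? Is $\{1,2,3,5,6,15,30\}$ one of them?
\end{question}

\end{document}
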